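\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\al}{\par\vspace{0.4cm}\noindent}
\newcommand{\A}{{\cal A}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\stat}{stat}
\DeclareMathOperator{\tr}{tr}
\title{\Large \bf BUBBLE SUMMATION TO ALL ORDERS IN ANY LOCAL FIELD THEORY AND ANY RENORMALIZATION SCHEME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We extend the 2PPI expansion, to all orders, to every local field theory and every subtraction scheme. The renormalized effective action is the stationary value of the renormalized graphs without cut vertices plus one finite local term, which we express through the counterterms. For minimally subtracted scalar potentials this term is classical. For gauge theories it is not, and we calculate its leading corrections.
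\end{abstract}

\newpage

Thermal perturbation theory requires a summation of bubble graphs [1], and the 2PPI expansion [2] performs it with a local gap equation. For $\lambda\phi^4/4!$ theory, Verschelde [3] showed that the renormalized result is
\be\label{old}
\Gamma_R=S(\varphi)+\Gamma^{2PPI}_{R}-\frac{\lambda}{8}\int\Delta^2,\qquad
\overline m^2=m^2+\frac{\lambda}{2}(\varphi^2+\Delta),\qquad
\frac{\Delta}{2}=\frac{\delta\Gamma^{2PPI}_R}{\delta\overline m^2}.
\ee
His argument identifies the counterterms of different graphs, and for this it uses a mass independent scheme. It was extended to the O(N) model [4] and the Gross--Neveu model [5], and taken over by analogy to Yang--Mills theory [6]. The subject has recently returned under the name of partial dressing, with one and two loop constructions that include fermions and gauge fields [7,8]. We know of no all-order result that covers general interactions, or schemes in which the counterterms cannot be identified. As we shall see, the $\overline{MS}$ scheme of a gauge theory is such a scheme.
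\al
In this letter we remove the restrictions on both the theory and the scheme. The fields may have any spin. The vertices may have any number of legs and derivatives, and need not be renormalizable by power counting. We first write the unrenormalized expansion as a sum over trees. We then show that renormalization changes only its local term, and that the new local term $\A$ is finite. Next we find the form of $\A$ in minimal subtraction, and calculate it at one loop in gauge theories, where the direct analogue of (\ref{old}) misses finite terms. We end with a comparison with earlier work. The all-order statements are identities between formal power series of graphs.
\al
Let the Euclidean action in a background $\varphi$ be $\frac12\chi G^{-1}\chi+V(\varphi,\chi)$, where $V(\varphi,0)=S(\varphi)$ and $V$ is a local polynomial. The quantum field $\chi$ collects bosons, fermions and ghosts, with the usual sign rule. Non-polynomial interactions are covered as well, since a given order in lines and background legs involves finitely many monomials. We take the couplings smooth and of compact support, so that no infrared problem arises. The free determinant is omitted throughout.

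By a \emph{vertex} we mean a functional $v=\int\sum_O v_O(x)O(x)$, where the $O$ are monomials of degree $k\ge2$ in $\chi$ and its derivatives. A \emph{bubble} $\kappa$ is a linear form on vertices,
\[
\pr{\kappa}{v}=\int\sum_O v_O(x)\,\kappa_O(x),\qquad \kappa_{\partial O}=\partial\kappa_O .
\]
We write $v_k$ and $\kappa_k$ for the parts of degree $k$. The derivative of a local functional with respect to a bubble is a vertex, and a derivative with respect to a vertex is a bubble. We denote by $e^\kappa V$ the sum over all ways of dividing the fields $\chi$ of each monomial into groups of at least two, each group $O$ being replaced by $\kappa_O$. Thus $e^\kappa\chi^4=\kappa_4+3\kappa_2^2$.

For the finiteness proof we allow a second kind of line besides the propagator. A \emph{clamp} has $k\geq2$ ends and stands for a symmetric test function $h_k(y_1,\dots,y_k)$. A path may cross it from any end to any other. Physical quantities are obtained at $h=0$. To order the series we count line ends with a parameter $s$, replacing $G$ by $s^2G$ and $h_k$ by $s^kh_k$.

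Two line ends at a vertex $y$ belong to the same \emph{branch} if a path joins them without otherwise meeting $y$. A \emph{cut vertex} has more than one branch. We call a connected graph 1PI if every branch at every vertex contains at least two ends. Without clamps this is the usual notion, with the single vertex included. A \emph{block} is a 1PI graph with exactly one branch at each vertex. In $\phi^4$ theory the blocks are the 2PPI graphs, with seagulls regarded as bilinear vertices.

Splitting each vertex into one copy per branch breaks a 1PI graph into blocks. If we draw a black node for each vertex and a white node for each block, and join each block to its vertices, we get a tree. Let $\Phi(v)$ be the sum of all unrenormalized blocks with vertices $v$, and let $F(\kappa)$ be any local functional. Consider the sum of all 1PI graphs in which a vertex with $r$ branches carries the $r$-th derivative of $F$ at $\kappa=0$, one derivative for each branch. This sum equals
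\be\label{tree}
\stat_{\kappa,v}\ \big[\Phi(v)-\pr{\kappa}{v}+F(\kappa)\big],
\ee
where stat denotes the value at the stationary point. Indeed, since $\Phi=O(s)$, the equations $\kappa=\Phi'(v)$ and $v=F'(\kappa)$ have a unique solution. Iteration shows that $\kappa$ and $v$ are the sums of all trees that hang from an edge by a white and by a black node respectively. At this solution $\Phi$ counts each graph once per white node, $F$ once per black node, and $\pr{\kappa}{v}$ once per edge. A tree has one more node than edges, which proves (\ref{tree}). The minus signs of the Euclidean Feynman rules play no role, because (\ref{tree}) only changes sign when $\Phi$, $F$ and $v$ all do.

The ordinary Feynman rules correspond to $F=e^\kappa V$. With $v=V+w$ we find the unrenormalized expansion
\be\label{cl}
\Gamma=\stat_{\kappa,w}\big[\Phi(V+w)-\pr{\kappa}{w}+\A_{cl}(\kappa)\big],\qquad
\A_{cl}(\kappa)=e^\kappa V-\pr{\kappa}{V}.
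\ee
For $\phi^4$ theory $\A_{cl}=S+\frac{\lambda}{8}\int\kappa_2^2$, and this is the unrenormalized form of (\ref{old}).
\al
We now renormalize. We use dimensional regularization or a cutoff in the propagators, so that the amplitude $I(H)$ of a graph with a cut vertex is the contraction of the amplitudes of its parts. By a \emph{scheme} we mean any choice of counterterms with the following two properties.
\begin{itemize}
\item[(i)] Each 1PI graph $\gamma$ without clamps, with external legs and with vertices taken from $V$ and from a source $w$, has a counterterm $c(\gamma)$. It is local, multilinear in the vertices of $\gamma$, and polynomial in the momenta, with degree bounded by power counting. For a single vertex without lines, $c$ is the vertex itself.
\item[(ii)] For every graph $H$ the sum $R(H)=\sum_E I(H/E)$ is finite. Here $E$ runs over the sets of propagators whose connected components are 1PI, and each component is shrunk to its counterterm.
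\end{itemize}
These properties are the content of the BPHZ theorem. They hold for momentum subtraction [9], and for minimal subtraction with $d$-dimensional Lorentz and Dirac algebra [10]. Finite means that no covariant has a pole in $\epsilon$, or that the limit of infinite cutoff exists. Finite quantities stay finite when contracted along a tree, since no loop integration is involved. Property (ii) extends to graphs with clamps, because these are ordinary graphs whose external legs are smeared with test functions. At finite temperature the $T=0$ counterterms are used, as usual. We assume neither mass independence nor any relation between the counterterms of different graphs.

Let $\Gamma_R$ be the sum of $R(H)$ over all 1PI graphs with vertices $V$. At $h=0$ this is the usual renormalized effective action. Let $\Phi_R(w)$ be the sum of $R(H)$ over all blocks with vertices $V$ and $w$. Symmetry factors are understood in all such sums.

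The difficulty is that shrinking a subgraph of a block can create a cut vertex. For example, the three loop basketball graph shrinks to a figure eight. To keep track of this, let $\pi$ be a partition of the external legs of $\gamma$ into groups of at least two. Let $\gamma^\pi$ be the graph obtained by joining each group with a clamp, and let $c(\gamma)\kappa^\pi$ be the counterterm with each group replaced by a bubble. We define two local functionals,
\be\label{CB}
\begin{aligned}
C(\kappa)&=\sum_{\gamma,\pi}c(\gamma)\kappa^\pi&&=e^\kappa V+O(s),\\
B(\kappa,w)&=\sum_{\gamma^\pi\ {\rm a\ block}}c(\gamma)\kappa^\pi&&=\pr{\kappa}{V+w}+O(s).
\end{aligned}
\ee
Only vertices $V$ occur in $C$, and both kinds occur in $B$. Graphs $\gamma$ without legs are included.

A term of $R(H)$ consists of a graph $H'=H/E$ with a 1PI graph $\gamma_x$ at each of its vertices $x$. Conversely, these data determine $H$ and $E$. With all line ends labelled this is a bijection, so the symmetry factors agree. Let $\pi_x$ be the partition into branches of $H'$ at $x$. Each branch stays connected when its vertices are expanded into their graphs $\gamma$, so it joins the legs of $\gamma_x$ exactly as a clamp would. Hence \emph{the branches of $H$ at a vertex of $\gamma_x$ are those of $\gamma_x^{\pi_x}$}.

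Since $\gamma_x$ is 1PI, a branch with only one end occurs precisely when some group of $\pi_x$ has only one leg. So $H$ is 1PI if and only if $H'$ is. Likewise, $H$ is a block if and only if $H'$ is 1PI and every $\gamma_x^{\pi_x}$ is a block. The last condition concerns each vertex of $H'$ separately, so (\ref{tree}) applies to both sums:
\begin{align}
\Gamma_R&=\stat_{\kappa,v}\big[\Phi(v)-\pr{\kappa}{v}+C(\kappa)\big],\label{GC}\\
\Phi_R(w)&=\stat_{\kappa,v}\big[\Phi(v)-\pr{\kappa}{v}+B(\kappa,w)\big].\label{PB}
\end{align}

The divergent functional $\Phi$ can be eliminated between these equations. Define
\be\label{A}
\A(\Delta)=\stat_{\kappa,w}\big[C(\kappa)-B(\kappa,w)+\pr{\Delta}{w}\big].
\ee
By (\ref{CB}), the stationarity conditions read $\kappa=\Delta+O(s)$ and $w=\A_{cl}'(\kappa)+O(s)$. They have a unique solution, which is obtained by substituting local polynomials into each other. So $\A=\A_{cl}+O(s)$ is a local polynomial in $\Delta$ at each order. It depends neither on $h$ nor on the temperature.

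Let $(\kappa_*,v_*)$ be the stationary point of (\ref{GC}). Solve $\partial_\kappa B(\kappa_*,w_*)=v_*$ for $w_*$, which is possible by (\ref{CB}), and put $\Delta_*=\partial_wB(\kappa_*,w_*)$. Then $(\kappa_*,v_*)$ is also the stationary point of (\ref{PB}) at $w_*$, so that
\[
\Phi_R(w_*)=\Phi(v_*)-\pr{\kappa_*}{v_*}+B(\kappa_*,w_*),\qquad \Phi_R'(w_*)=\Delta_* .
\]
Since $C'(\kappa_*)=v_*$, the pair $(\kappa_*,w_*)$ is the stationary point of (\ref{A}) at $\Delta_*$, so that
\[
\A(\Delta_*)=C(\kappa_*)-B(\kappa_*,w_*)+\pr{\Delta_*}{w_*},\qquad \A'(\Delta_*)=w_* .
\]
Adding the two lines, $B$ cancels and we obtain
\be\label{main}
\Gamma_R=\Phi_R(w)-\pr{\Delta}{w}+\A(\Delta),\qquad
\Delta=\frac{\delta\Phi_R}{\delta w},\qquad w=\frac{\delta\A}{\delta\Delta}.
\ee
These gap equations have only one formal solution, because $\Phi_R=O(s)$.
\al
It remains to show that $\A$ is finite, although it is built from divergent counterterms. This is where the clamps are needed: they let us give $\Delta$ arbitrary values without changing any counterterm. Assign to a term $s^n\Delta_{k_1}\cdots\Delta_{k_r}$ of $\A$ the weight $N=n+k_1+\dots+k_r$, and let $\A_N$ be the part of weight $N$. Expand (\ref{main}) in trees, with derivatives of $\A$ as black nodes and derivatives of $\Phi_R$ as white nodes.

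A white node with vertices $w_{k_1},\dots,w_{k_r}$ has at least $k_1+\dots+k_r$ line ends. The order of a tree in $s$ is therefore at least the sum of the weights of its black nodes. If there are several black nodes, each has weight at least two. So at order $s^N$, the term $\A_N$ occurs only in trees with one black node, and higher weights do not occur. Moreover, the white nodes of these trees must be blocks with a single vertex. Such a block is either the clamp $h_k$ or, for $k=2$, the renormalized loop $\ell$ made of one propagator. Hence
\be\label{top}
\Gamma_R^{(N)}=\A_N(h+\ell)+\big(\mbox{trees made of $\Phi_R$ and of $\A_M$ with $M<N$}\big).
\ee
The left hand side is finite by (ii). The bracket is finite by (ii) and by induction on $N$, starting from $\A_0=S(\varphi)$. So $\A_N(h+\ell)$ is finite for every $h$. A local polynomial is determined by its values on test functions, and $\ell$ is finite, so $\A_N$ is finite. The same induction shows that $\A$ is determined by $\Gamma_R$ and $\Phi_R$. We have proved our main result.

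\medskip
\emph{In every local theory and every scheme satisfying {\rm (i)} and {\rm (ii)}, the renormalized effective action is given to all orders by {\rm (\ref{main})}. The functional $\A$ is given by {\rm (\ref{A})}. It is local, finite and independent of temperature, and it is the only local functional, independent of $h$, for which {\rm (\ref{main})} holds for all $h$.}
\medskip

The regulator can thus be removed before the gap equations are solved. Keeping $\Phi_R$ and $\A$ through $L$ loops, with $\Delta$ counted as one loop, gives finite equations that reproduce $\Gamma_R$ through $L$ loops, because loop numbers add along a tree. Any linear symmetry of $G$, $V$ and the counterterms is respected by each such truncation, so Goldstone's theorem follows as in [4]. Since $\A$ is local, nothing happens to it when the couplings are made constant. For a constant background the unknowns are then just numbers.
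\al
Let us determine $\A$ in minimal subtraction, and write $K$ for the pole part. Suppose first that all vertices, those of $V$ included, are kept as symbols with open indices while the poles are subtracted. For scalar fields with a potential this is the ordinary scheme. Let a vertex $y$ divide the lines of a 1PI graph $H$ into parts $H_1$ and $H_2$ that have only $y$ in common. Then $c$ and $R$ factorize, the product being contraction with the vertex $y$ (cf.\ [11,12]). To see this, use induction on the number of lines. All terms of $R(H)$ other than the overall counterterm factorize, so for a graph without clamps
\[
R(H)-c(H)=R(H_1)R(H_2)-c(H_1)c(H_2).
\]
The first product is finite. The second is a pure pole, because contraction with a symbol cannot produce $\delta_{\mu\mu}=d$. Applying $K$ gives $c(H)=c(H_1)c(H_2)$. Then $R(H)=R(H_1)R(H_2)$, with or without clamps. So (\ref{cl}) holds with renormalized blocks, and by uniqueness $\A=\A_{cl}$.

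For an arbitrary scalar potential $U$, in any dimension, this means
\be
\A=S(\varphi)+\int\Big[\exp\Big(\sum_{k\ge2}\frac{\Delta_k}{k!}\,\partial_\varphi^k\Big)-1-\sum_{k\ge2}\frac{\Delta_k}{k!}\,\partial_\varphi^k\Big]U(\varphi).
\ee
For a sextic potential the integrand is
\[
\tfrac18U^{(4)}\Delta_2^2+\tfrac1{12}U^{(5)}\Delta_2\Delta_3+U^{(6)}\big(\tfrac1{48}\Delta_2^3+\tfrac1{72}\Delta_3^2+\tfrac1{48}\Delta_2\Delta_4\big),
\]
so that cubic and quartic bubbles are summed too. For a quartic potential we recover (\ref{old}).

In the standard $\overline{MS}$ scheme of a gauge theory, the Lorentz traces formed by the vertices $V$ are taken before the poles are subtracted, and factorization fails. The source $w$ is still subtracted with open indices. Put $D(\kappa)=C(\kappa)-B(\kappa,0)$, which is $\A_{cl}$ plus pure poles. At order $s^n$ with $n>0$, equation (\ref{A}) has the form $\A^{(n)}=D^{(n)}(\Delta)+W^{(n)}$, where $W^{(n)}$ contains only $B$ and lower orders of $D$. Finiteness gives
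\be\label{rec}
D^{(n)}=-KW^{(n)},\qquad \A^{(n)}=(1-K)W^{(n)} .
\ee
So in any minimally subtracted theory, $\A$ is fixed by the counterterms that are needed anyway for the blocks.

In a four-dimensional theory that is renormalizable by power counting, (\ref{A}) can be solved in closed form. Let $X$ be the finite-dimensional space of products of two fields of dimension one (bosons or ghosts) without derivatives. We write a dot for the pairing on $X$. Since counterterms have dimension at most four,
\be
\begin{aligned}
D(\kappa)&=S(\varphi)+\tfrac12\kappa\cdot\Lambda_*\kappa+p\cdot\kappa+q+D_Y(\kappa),\\
B(\kappa,w)-B(\kappa,0)&=\kappa\cdot Zw+a\cdot w+\tfrac12w\cdot\zeta w\qquad(w\in X).
\end{aligned}
\ee
Here $\Lambda_*$, $Z$ and $\zeta$ are matrices on $X$, while $p$, $a$ and $q$ are local in $\varphi$. The term $D_Y$ is linear in the remaining bubbles $\kappa_Y$, which have dimension above two and are not total derivatives of elements of $X$.

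In fact $D_Y=0$. It vanishes at tree level, where a vertex with two groups needs four fields of dimension one. If $D_Y$ is dropped, the stationary point of (\ref{A}) has $w\in X$, and $\A$ does not depend on $\Delta_Y$. The lowest non-zero order of $D_Y$ would therefore be the whole $\Delta_Y$ dependence of $\A$ at that order. This is impossible, since $D_Y$ is a pure pole and $\A$ is finite.

What is left is a quadratic problem. With $\hat\Lambda=Z^{-1}\Lambda_*(Z^T)^{-1}$ and $\hat p=Z^{-1}p$, the stationarity conditions are $w=\hat\Lambda Z^T\kappa+\hat p$ and $\Delta=Z^T\kappa+a+\zeta w$. They give $\A=S+\frac12\Delta\cdot\Lambda\Delta+P\cdot\Delta+Q$, where
\be\label{LPQ}
\begin{aligned}
\Lambda&=(1+\hat\Lambda\zeta)^{-1}\hat\Lambda, & P_0&=(1+\hat\Lambda\zeta)^{-1}\hat p,\\
P&=P_0-\Lambda a, & Q&=q-\tfrac12\hat p\cdot\zeta P_0-P_0\cdot a+\tfrac12a\cdot\Lambda a .
\end{aligned}
\ee
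By the main result $\Lambda$, $P$ and $Q$ are finite. For every renormalizable gauge--Yukawa theory in $\overline{MS}$, we thus have to all orders
\be\label{ren}
\Gamma_R=S(\varphi)+\Phi_R(w)-\tfrac12\Delta\cdot\Lambda\Delta+Q,\qquad
w=\Lambda\Delta+P,\qquad\Delta=\frac{\delta\Phi_R}{\delta w}.
\ee
The counterterm identities of [3] correspond to the special case in which $P=Q=0$ and $\Lambda$ equals its tree value $\Lambda_0$.
\al
To see that the corrections are really present, let us calculate them at lowest order, in $d=4-2\epsilon$. Let $b\cdot w+\frac12w\cdot\beta w$ be the pole of the one loop block, and write $Z=1-\tau$ at one loop. Then $a=-b$ and $\zeta=-\beta$, and (\ref{rec}) and (\ref{LPQ}) give
\be\label{one}
\begin{aligned}
\Lambda&=\Lambda_0+(1-K)\big[\Lambda_0\beta\Lambda_0+\tau\Lambda_0+\Lambda_0\tau^T\big],\\
P&=(1-K)\Lambda_0b,\\
Q&=(1-K)\big[\tfrac12b\cdot\Lambda_0b-b\cdot K(\Lambda_0b)\big].
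\end{aligned}
\ee
Take any gauge theory in Landau gauge, with real scalars and $D_\mu\phi=\partial_\mu\phi+A^a_\mu\theta^a\phi$. The couplings are included in $\theta^a$ and in the structure constants $f^{abc}$. In a constant scalar background the vector mass matrix is $M^2_{ab}=(\theta^a\varphi)\cdot(\theta^b\varphi)$, and
\[
b^{ab}_{\mu\nu}=-\frac34\,\frac{M^2_{ab}}{16\pi^2\epsilon}\,\delta_{\mu\nu}.
\]
The quartic vertices that contain gauge fields are
\[
\tfrac12A^a_\mu A^b_\mu\,\theta^a_{ki}\theta^b_{kj}\chi_i\chi_j+\tfrac14f^{abe}f^{cde}A^a_\mu A^b_\nu A^c_\mu A^d_\nu .
\]
Contracting them with $b$ produces the factors $d$ and $d-1$ respectively. In $Q$ the four-gluon vertex produces $d(d-1)-6d$, while the other vertices leave pure poles. We find
\be\label{PQ}
\begin{aligned}
P\cdot\Delta&=\frac{3}{64\pi^2}\int M^2_{ab}\big(\theta^a_{ki}\theta^b_{kj}\Delta_{ij}+f^{ace}f^{bde}\Delta^{cd}_{\mu\mu}\big),\\
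Q&=\frac{9}{16(16\pi^2)^2}\int f^{ace}f^{bde}M^2_{ab}M^2_{cd}.
\end{aligned}
\ee

This can be checked against the known two loop potential. The renormalized one loop bubble of a vector of squared mass $x$ is $\delta_{\mu\nu}u(x)/16\pi^2$, where $u(x)=\frac34J(x)+\frac18x$ and $J(x)=x\ln(x/\overline\mu^2)-x$. Inserting it in $\A$, the coefficient of $\frac14(f^{abc})^2/(16\pi^2)^2$ for two vectors of squared masses $x$ and $y$ is
\begin{multline}
12u(x)u(y)+6xu(y)+6yu(x)+\tfrac94xy\\
=\tfrac{27}4J(x)J(y)+\tfrac{45}8\big[xJ(y)+yJ(x)\big]+\tfrac{63}{16}xy .
\end{multline}
This is the $\overline{MS}$ function $f_{VV}$ in equation (A.3) of [13]. Without $P$ and $Q$ the last two coefficients would be $\frac98$ and $\frac3{16}$. Similarly the vector--scalar term is $[4u(x)+\frac32x]J(y)=[3J(x)+2x]J(y)$, which is the function $f_{VS}$ of [13].

In pure SU(N) Yang--Mills theory it is $\Lambda$ that is corrected. Take colour singlet $\Delta$ and $w$, drop the overall factor $N^2-1$, and let tr act on Lorentz indices. Then $\Lambda_0\Delta=g^2N(\delta\tr\Delta-\Delta)$. Let $\Pi$ be the transverse projector. The one loop block gives $-\frac14\int_p\tr(\Pi w\Pi w)/p^4$. The self energy with two cubic vertices and one insertion of $w$ gives $4g^2N\int_p p_\mu p_\nu\tr(\Pi w)/p^6$. Their ultraviolet poles are
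\be\label{poles}
\begin{aligned}
\tfrac12w\cdot\beta w&=-\frac{1}{64\pi^2\epsilon}\int\Big[\tfrac7{12}\tr w^2+\tfrac1{24}(\tr w)^2\Big],\\
\tau w&=\frac{g^2N}{16\pi^2\epsilon}\Big[\tfrac56\,\delta\tr w-\tfrac13w\Big].
\end{aligned}
\ee
With $\Delta\cdot w=\frac12\int\tr\Delta w$, they contribute $\frac5{12}$ and $-\frac56$ to the coefficient in
\be\label{YM}
\tfrac12\Delta\cdot(\Lambda-\Lambda_0)\Delta=-\frac5{12}\,\frac{(g^2N)^2}{16\pi^2}\int(\tr\Delta)^2 .
\ee
The number depends on how the source is subtracted. In [6] the source is $w=\overline m^2\delta_{\mu\nu}$, and its traces are taken before subtraction. We must then remove the finite parts that (\ref{poles}) leaves for this $w$, at $\overline m^2=\frac34g^2N\tr\Delta$. The coefficient becomes $-\frac5{12}-\frac{33}{128}+\frac58=-\frac{19}{384}$, so it does not vanish in that convention either. It is of the same order as the one loop block, and it is not included in the $\overline{MS}$ vacuum energy of [6].
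\al
Several of our ingredients are known. The unrenormalized identity (\ref{cl}) is the vertex renormalization of the linked cluster expansion [14], and counting nodes minus edges is a standard way to derive a Legendre transform [15]. Complete normal ordering [16] removes the same kind of insertions for general potentials. The factorization of minimal counterterms is also known [11], and is used in [12] to show that factorizable graphs drop out of the renormalization group equations of scalar effective theories. What we add is the representation (\ref{PB}) of the renormalized blocks, the formula (\ref{A}), and the proof that it is finite. None of these needs factorization, and they lead to (\ref{rec}) and (\ref{ren}) in the schemes where it fails.

The 2PI expansion sums more graphs, and has been renormalized to all orders for scalars and for QED [17]. Its gap equations are non-local, however, and its counterterms must be constructed for each truncation. Partial dressing [7,8] also includes self energies that are not bubbles, evaluated at zero momentum. In (\ref{main}) such graphs stay inside the blocks, so in a gauge theory $w$ supplies only part of the Debye mass. We also do not claim that a truncation of (\ref{main}) satisfies the Slavnov--Taylor identities beyond the order to which it agrees with $\Gamma_R$.
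\al
To conclude, bubble graphs can be summed and renormalized to all orders, with local gap equations and the usual counterterms, in any local field theory and any scheme. The double counting term of the 2PPI expansion is replaced by the finite local functional (\ref{A}). It keeps its classical form when the counterterms factorize. For renormalizable gauge theories in $\overline{MS}$ it is quadratic in the bubbles, with coefficients (\ref{LPQ}) whose leading corrections (\ref{PQ}) and (\ref{YM}) do not vanish.

\end{document}
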